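\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{Theorem}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{Vol}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\cK{\mathcal{K}}
\newcommand\cY{\mathcal{Y}}

\begin{document}

\title{A converse to Isenberg's theorem on the vacuum Einstein conformal constraint equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider seed data for the conformal method on a closed manifold, with an arbitrary metric, a non-zero TT-tensor, and a non-constant mean curvature of which zero is not a critical value. We prove that these data are conformally equivalent to data for which the vacuum conformal equations have no solution. This holds in every dimension $n\ge3$ and every Yamabe class, however small the TT-tensor and however close the mean curvature is to a constant. We also prove that every nondegenerate solution arising from such data shares its seed data with a second solution, for a suitable metric in the conformal class.
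\end{abstract}

\section{Introduction}
Let $M$ be a closed connected manifold of dimension $n\ge3$. Initial data for the vacuum Einstein equations consist of a metric $\widetilde g$ and a symmetric tensor $\widetilde K$ on $M$ subject to the \textit{constraint equations}
\begin{equation}\label{constraints}
R_{\widetilde g}-|\widetilde K|^2_{\widetilde g}+(\mathrm{Tr}_{\widetilde g}\widetilde K)^2=0,\qquad
\dv_{\widetilde g}\widetilde K=d(\mathrm{Tr}_{\widetilde g}\widetilde K).
\end{equation}
The conformal method of Lichnerowicz, Choquet-Bruhat and York attempts to parametrize their solutions by \textit{seed data}, which we always take to be smooth:
\begin{itemize}
\item a Riemannian metric $g$,
\item a function $\tau$, the mean curvature,
\item a symmetric, trace-free and divergence-free tensor $\sigma$, called a TT-tensor.
\end{itemize}
Set $N=\frac{2n}{n-2}$, $\kappa=\frac{n-1}{n}$, $a=\frac{4(n-1)}{n-2}$ and $(LW)_{ij}=\nabla_iW_j+\nabla_jW_i-\frac2n(\dv W)g_{ij}$. The pair
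$$
\widetilde g=\varphi^{N-2}g,\qquad \widetilde K=\frac\tau n\widetilde g+\varphi^{-2}(\sigma+LW)
$$
satisfies \eqref{constraints} exactly when the function $\varphi>0$ and the vector field $W$ solve the \textit{conformal equations}
\begin{equation}\label{CE}
\begin{aligned}
a\Delta\varphi+R\varphi+\kappa\tau^2\varphi^{N-1}&=|\sigma+LW|^2\varphi^{-N-1},\\
\dv LW&=\kappa\varphi^Nd\tau .
\end{aligned}
\end{equation}
Here $\Delta=-\dv\nabla$. We write $\cY_g$ for the Yamabe invariant of $g$.

For constant $\tau$ the system was completely solved by Isenberg \cite{Isenberg}. If $\sigma\ne0$, it has a solution if and only if $\tau\neq0$ or $\cY_g>0$, and then $(\widetilde g,\widetilde K)$ is unique. In the absence of conformal Killing fields, existence extends to small $d\tau/\tau$ \cite{IM,ACI}, to small $\sigma\ne0$ when $\cY_g>0$ \cite{HNT,MaxwellNonCMC}, and to data satisfying the limit equation criterion of Dahl, Gicquaud and Humbert \cite{DGH}. For uniqueness under a volume bound see \cite{Gicquaud,CoudrayGicquaud}, and for a degree-theoretic approach see \cite{Anderson}.

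In the opposite direction, there are obstructions when $\sigma=0$ \cite{IOM} or when $g$ has conformal Killing fields \cite{HMM}. Nonexistence or nonuniqueness has also been found within symmetry classes, analytically \cite{MaxwellModel,CastillonNguyen} and numerically \cite{DHKM}. The work closest to ours is that of Nguyen, who assumes $\cY_g>0$ and the non-generic inequality
\begin{equation}\label{Nguyen}
\Big|L\Big(\frac{d\tau}{\tau}\Big)\Big|\le c\Big|\frac{d\tau}{\tau}\Big|^2,
\end{equation}
and takes as mean curvature $t\tau^m$ with $m$ large. He obtains nonexistence for large TT-tensors supported away from the critical set of $\tau$ \cite{NguyenNonexistence}, and two solutions for every $\sigma\ne0$ when $t$ is small \cite{NguyenProgress}.

These results suggest that the conformal method has a good region, containing the data of nearly constant mean curvature, and a bad region further out. We ask whether the good region has a geometric meaning. For a smooth function $\theta>0$ set
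$$
g_\theta=\theta^{N-2}g,\qquad\sigma_\theta=\theta^{-2}\sigma .
$$
Then $(g_\theta,\tau,\sigma_\theta)$ are again seed data, with the same conformal geometry. When $\tau$ is constant they generate the same $(\widetilde g,\widetilde K)$ for every $\theta$. In general the choice of $\theta$ is equivalent to the choice of lapse in the conformal thin-sandwich method \cite{MaxwellSame}. Which data are solvable whatever choice is made? Our main result is the following.

\begin{Theorem}\label{thm1}
Let $g$ be any metric on $M$. Let $\tau$ be a non-constant function such that $d\tau\ne0$ at the zeros of $\tau$, if there are any. For every $\eps>0$ there is a smooth function $\theta\ge1$, equal to $1$ outside a set of $g$-volume less than $\eps$, such that the system \eqref{CE} associated with $(g_\theta,\tau,\sigma_\theta)$ has no solution for any TT-tensor $\sigma$ of $g$ satisfying
\begin{equation}\label{range}
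\|\sigma\|_{L^1(g)}\ge\eps,\qquad\|\sigma\|_{L^2(g)}\le\eps^{-1}.
\end{equation}
If $\cY_g<0$, the first condition in \eqref{range} can be omitted.
\end{Theorem}

Every $\sigma\ne0$ satisfies \eqref{range} for small $\eps$. Together with Isenberg's theorem, this answers the question.

\begin{corollary}
Let $\sigma\ne0$, and assume that either $\tau$ is constant or $0$ is not a critical value of $\tau$. The system \eqref{CE} associated with $(g_\theta,\tau,\sigma_\theta)$ is solvable for every $\theta$ if and only if $\tau$ is constant, the constant being non-zero when $\cY_g\le0$.
\end{corollary}

In particular, the smallness assumptions of the near-CMC and small TT-tensor theorems cannot be replaced by conformally invariant ones. Uniqueness fails in similar generality. We call a solution \textit{nondegenerate} if the linearization of \eqref{CE} in $(\varphi,W)$ is invertible there.

\begin{Theorem}\label{thm2}
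Let $g$, $\tau$ and $\eps$ be as in Theorem \ref{thm1}, and assume that $g$ has no non-zero conformal Killing field.
\begin{itemize}
\item[1.] Let $(\widetilde g,\widetilde K)$ come from a nondegenerate solution associated with $(g,\tau,\sigma)$, where $\sigma\ne0$. Then $\theta$ in Theorem \ref{thm1} can be chosen so that the seed data with metric $g_\theta$ which generate $(\widetilde g,\widetilde K)$ also generate a different solution of \eqref{constraints}.
\item[2.] If $\cY_g>0$, then $\theta$ can be chosen so that, for every $\sigma\ne0$, the system associated with $(g_\theta,t\tau,\sigma_\theta)$ has at least two solutions for all small $t>0$. Moreover, the system associated with $(g_\theta,\tau,0)$ has a solution.
\end{itemize}
\end{Theorem}

By the implicit function theorem, the first assertion applies to mean curvatures arbitrarily close to a non-zero constant, in every Yamabe class. The second is the conclusion of \cite{NguyenProgress}, for a suitable metric in the conformal class, without \eqref{Nguyen} and without taking powers of $\tau$. The function $\theta$ that we construct is very large on a small set, and we make no claim about a representative fixed in advance. We do not know whether the assumption on the zeros of $\tau$ can be removed.

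In Section 2 we construct a conformal factor for which a weak form of the limit equation has no solution. In Section 3 we derive from the Lichnerowicz equation a bound on the physical volume. In Section 4 we modify the conformal factor on thin layers, so that this bound survives but no solution can satisfy it, and we prove both theorems.

\section{The skeleton method}
From now on $g$, $\tau$ and $\eps$ are as in Theorem \ref{thm1}. All norms and operators refer to $g$, and $\|\cdot\|_p$ is the norm of $L^p(M)$. Measures are finite and non-negative, and functions are identified with measures by means of the volume form $dv$. A \textit{cutoff} is a smooth function with values in $[0,1]$, and a \textit{weight} is a smooth function $w\ge1$. We denote by $\cK(\Omega)$ the space of conformal Killing fields on an open set $\Omega$.

\subsection{Motivation}
Let $w=\theta^N$. We have $L_{g_\theta}W=\theta^{N-2}LW$, and $\dv_{g_\theta}(\theta^{-2}K)=\theta^{-N}\dv K$ for trace-free $K$. Hence $(\theta^{-1}\varphi,W)$ solves \eqref{CE} for $(g_\theta,\tau,\sigma_\theta)$ if and only if
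\begin{subequations}\label{WE}
\begin{align}
a\Delta\varphi+R\varphi+\kappa\tau^2\varphi^{N-1}&=|K|^2\varphi^{-N-1},\label{Lich}\\
K=\sigma+wLW,\qquad \dv(wLW)&=\kappa\varphi^Nd\tau.\label{vector}
\end{align}
\end{subequations}
Our task is therefore to choose a weight.

The operator $\dv(wL\,\cdot)$ is elliptic and self-adjoint, with kernel $\cK(M)$. For a measure $\mu$, let $W_\mu$ be the image of $\kappa\mu\,d\tau$ under its Green operator, and set $H_\mu=wLW_\mu$. Thus $W_\mu\perp\cK(M)$, and $\dv H_\mu$ is $\kappa\mu\,d\tau$ minus its projection onto $\cK(M)$. The Green operator is pseudodifferential of order $-2$, so
\begin{equation}\label{Green}
|W_\mu|+|\nabla W_\mu|\le C(w)\,I\mu,\qquad I\mu(x):=\int_Md(x,y)^{1-n}d\mu(y),
\end{equation}
and weak convergence $\mu_k\rightharpoonup\mu$ implies $W_{\mu_k}\to W_\mu$ in $W^{1,1}$.

\begin{lemma}\label{Riesz}
Let $\zeta$ be a cutoff and let $\zeta^n\mu\in L^2$. Then
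$$
\|\zeta^nI\mu\|_N\le C(\zeta)\big(\|\zeta^n\mu\|_2+\mu(M)\big).
$$
If $\nu$ is a measure with $\nu(B_r(x))\le r^{n-1}$ for all $x$ and $r$, for instance a small multiple of $dv$, then for every $\eta>0$
$$
\|\zeta^nI\mu\|_{L^2(\nu)}\le\eta\|\zeta^n\mu\|_2+C(\zeta,\eta)\mu(M).
$$
\end{lemma}
\begin{proof}
Put $h=\zeta^n\mu$. Since $\zeta(x)^n\le C(\zeta(y)^n+d(x,y)^n)$, we have $\zeta^nI\mu\le C(Ih+\mu(M))$. The first estimate follows from the Hardy--Littlewood--Sobolev inequality. For the second, the region $d(x,y)\ge r$ contributes at most $r^{1-n}\mu(M)$ to $Ih(x)$. The square of the remaining part is at most
$$
\int_{B_r(x)}d(x,y)^{\frac12-n}dv(y)\int_{B_r(x)}d(x,y)^{\frac32-n}h(y)^2dv(y),
$$
whose integral against $d\nu(x)$ is at most $Cr\|h\|_2^2$. We take $r$ small.
\end{proof}

The next definition describes the limits of normalized volume forms of large solutions. It involves a compact set $Z\supset\{\tau=0\}$, which will be fixed in \eqref{defZ}.

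\begin{definition}
A \textbf{limit measure} for $w$ is a measure $\mu\ne0$ such that $\dv H_\mu=\kappa\mu\,d\tau$ and
$$
|H_\mu|\,dv\le\sqrt\kappa\,|\tau|\,\mu\quad\text{on $M$, with equality on $M\setminus Z$.}
$$
A smooth vector field $Y$ on $M$ is \textbf{admissible} on a set if $|\tau||LY|<Y(\tau)$ on that set.
\end{definition}

On $M\setminus Z$, the field $W_\mu$ solves $\dv(wLW)=\sqrt\kappa\,|wLW|\,d\tau/|\tau|$, which is the limit equation of \cite{DGH}. By elliptic bootstrapping it is locally in $W^{2,p}$ there for every $p<\infty$. For every smooth $Y$, the signed measure
\begin{equation}\label{test}
\mu_Y:=\kappa Y(\tau)\mu+\tfrac12\la H_\mu,LY\ra dv
\quad\text{satisfies}\quad
\mu_Y(M)=0,\quad \mu_Y\ge\kappa\big(Y(\tau)-|\tau||LY|\big)\mu .
\end{equation}
Testing the limit equation in this way is the idea behind \eqref{Nguyen} in \cite{NguyenNonexistence,NguyenProgress}. No field is admissible on all of $M$, but admissible fields are plentiful on small balls and on curves. We will make $w$ very large near a network of such balls and curves, dense enough that the limit equation is a contraction on its complement. The analogy with elastic composites containing small or thin stiff inclusions \cite{CM,CES} is a useful guide, although we use no result from that theory.

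\subsection{The concept of a skeleton}
We need two classical facts, both valid for $n\ge3$.
\begin{itemize}
\item[(K1)] There is a vector bundle with connection over $M$ whose parallel sections over any open set correspond to the conformal Killing fields on that set \cite{Geroch,GoverSilhan}. In particular, if $\Omega$ is connected, then $\cK(\Omega)$ is finite-dimensional and its non-zero elements do not vanish on open sets.
\item[(K2)] If $\Omega=M$ or $\Omega$ has smooth boundary, then $\|X\|_{W^{1,2}(\Omega)}\le C(\|LX\|_{L^2(\Omega)}+\|X\|_{L^2(\Omega)})$. See \cite{Dain} for Euclidean domains; the general case follows by freezing coefficients. By Rellich's theorem, the distance from $X$ to $\cK(\Omega)$ in $W^{1,2}(\Omega)$ is then at most $C\|LX\|_{L^2(\Omega)}$.
\end{itemize}

Let $O=\{d\tau\ne0\}$ and $f=|d\tau|/|\tau|$. Suppose that $x\in O$ and that $e\in T_xM$ satisfies $e(\tau)>0$. The field $Y$ with constant components $e$ in normal coordinates at $x$ has $LY(x)=0$, so it is admissible on a small ball about $x$. For $e=\nabla\tau(x)$, the radius is uniform on compact subsets of $O$. Fix one such closed ball $B_0\subset O\setminus\{\tau=0\}$, let $B$ be the concentric closed ball of half the radius, and set
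\begin{equation}\label{defZ}
Z:=\{\tau=0\}\cup B.
\end{equation}
For small $s>0$, the possibly empty set $S=\{|\tau|\le s\}$ lies in $O\setminus B_0$ and has smooth boundary, and $\nabla\tau$ is admissible on it. We arrange that $\vol(B_0\cup S)<\eps/2$. By (K1) and (K2), there is $C_0$ such that
\begin{equation}\label{Korn}
\|X\|_{W^{1,2}}\le C_0\|LX\|_2\qquad\text{if $X=0$ on $B_0$, or if $X\perp\cK(M)$.}
\end{equation}
Put $\delta=1/(8C_0)$ and $P=\{|d\tau|\ge\delta|\tau|\}$. By our assumption on $\tau$, the set $P$ is a compact subset of $O$.

Let $\{x_i\}$ be a maximal $r$-separated subset of $\{x\in P: d(x,B_0\cup S)\ge r\}$, and define
$$
E_0:=B_0\cup S\cup\bigcup_i\overline B_{\lambda r}(x_i).
$$
Here $\lambda\in(0,\frac12)$ is fixed so small that $\vol(E_0)<\eps$ for all small $r$. The union is disjoint. Suppose that $X$ vanishes on $E_0$. Apply the Poincar\'e inequality on the balls $B_r(x_i)$, which have bounded overlap, and the H\"older and Sobolev inequalities on $\{0<d(\cdot,B_0\cup S)<r\}$. This gives $\|X\|_{L^2(P)}\le o(1)\|X\|_{W^{1,2}}$ as $r\to0$. Since $f$ is bounded off $S$ and $f<\delta$ off $P$, we can fix $r$ so small that
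\begin{equation}\label{small}
\|fX\|_{L^2(M\setminus E_0)}\le\tfrac14\|LX\|_2\qquad\text{for all $X\in W^{1,2}$ vanishing on $E_0$.}
\end{equation}
We also require that $2r<d(P,M\setminus O)$ and that each $\overline B_{\lambda r}(x_i)$ carry an admissible field. Let $O'$ be the union of the finitely many components of $O$ that meet $E_0$. Then $P\subset O'$.

\begin{definition}
A \textbf{skeleton} is a set $E\subset O'$ which is the disjoint union of $E_0$ and finitely many smooth closed geodesic balls, has volume less than $\eps$, and carries an admissible field.
\end{definition}

For a skeleton $E$ and $W,Y\in W^{1,2}(M)$ we set
$$
\Phi_W(Y):=\int_{M\setminus E}\Big(\frac12\la LW,LY\ra+\sqrt\kappa\,|LW|\frac{Y(\tau)}{|\tau|}\Big)dv .
$$
Thus $\Phi_W(Y)=0$ for all $Y$ vanishing on $E$ if and only if
\begin{equation}\label{ext}
\dv LW=\sqrt\kappa\,|LW|\frac{d\tau}{|\tau|}\qquad\text{on }M\setminus E.
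\end{equation}

\begin{claim}\label{exterior}
For each $\xi\in\cK(O')$ there is a unique solution $W_{E,\xi}\in W^{1,2}(M)$ of \eqref{ext} equal to $\xi$ on $E$. If $W_1,W_2$ solve \eqref{ext} and $W_1-W_2$ agrees on $E$ with $X\in W^{1,2}(M)$, then $\|W_1-W_2\|_{W^{1,2}}\le C\|X\|_{W^{1,2}}$, with $C$ independent of $E$.
\end{claim}
\begin{proof}
Given $W$, use \eqref{Korn} to solve $\dv LW'=\sqrt\kappa|LW|d\tau/|\tau|$ on $M\setminus E$ with $W'=\xi$ on $E$. By \eqref{small}, the map $W\mapsto W'$ contracts the distance $\|L\,\cdot\|_2$ by a factor $\frac12$. This proves the first statement.

For the second, let $D=W_1-W_2$ and test both equations with $D-X$. By \eqref{small},
$$
\int_M\la LD,L(D-X)\ra\le\tfrac12\|LD\|_2\|L(D-X)\|_2 .
$$
Hence $\|LD\|_2\le3\|LX\|_2$, and we apply \eqref{Korn} to $D-X$.
\end{proof}

By interior estimates, $W_{E,\xi}$ depends continuously on $\xi$ in $C^1_{loc}(M\setminus E)$. We next join the pieces of a skeleton by curves.

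\begin{claim}\label{threads}
For each skeleton $E$ there is a finite union $\Gamma\subset O'$ of compact smooth arcs with the following properties.
\begin{itemize}
\item[(a)] Let $\Omega\subset O'$ be an open neighborhood of $E\cup\Gamma$, all of whose components meet $E\cup\Gamma$. Then every element of $\cK(\Omega)$ extends to an element of $\cK(O')$.
\item[(b)] Every field admissible on $E$ agrees near $E$ with a field admissible on $E\cup\Gamma$.
\end{itemize}
\end{claim}
\begin{proof}
Fix a component $O_\alpha$ of $O'$ and a base point in the interior of $E\cap O_\alpha$. By (K1), $\cK(O_\alpha)$ is the common fixed space of the holonomies of all loops in $O_\alpha$. Finitely many loops suffice to cut out this space. They still suffice after a $C^1$-small perturbation, because the dimension of their common fixed space is upper semicontinuous. Add loops visiting the interior of each component of $E\cap O_\alpha$. Since $n\ge3$, we may assume that the loops are transverse to $\partial E$, and embedded and pairwise disjoint outside the interior of $E$. Do this for every $\alpha$, and let $\Gamma$ be the part of the loops outside the interior of $E$. Each $\Omega\cap O_\alpha$ is connected and contains the loops, so (a) holds.

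Let $Y$ be admissible on $E$. Take a cutoff $\vartheta$ equal to $1$ on an open neighborhood $\mathcal U$ of $E$ and supported where $Y$ is admissible. The field $Y_1=\vartheta Y+(1-\vartheta)\nabla\tau$ satisfies $Y_1(\tau)>0$ on $O$.

A field $Y_2$ vanishing on an arc with unit tangent $T$ can have arbitrary normal derivatives along it. Its symmetrized derivative can therefore be any symmetric tensor with zero $(T,T)$ component, in particular $h-h(T,T)g$ for any trace-free $h$. Thus $LY_2$ can be prescribed freely along the arc. Let $\vartheta'$ be a cutoff vanishing near $E$ and equal to $1$ off $\mathcal U$. Choose $Y_2$ vanishing on $\Gamma$ and near $E$, with $LY_2=-\vartheta'LY_1$ on $\Gamma$. Then $Y_1+Y_2$ proves (b).
\end{proof}

A stiff network can still move by a conformal Killing field of $O'$ that does not extend to $M$. Let $\mathbb S$ be the unit sphere of a complement of $\cK(M)$ in $\cK(O')$. We call $\xi\in\mathbb S$ an \textit{obstruction} for $E$ if
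$$
\Phi_{W_{E,\xi}}(Y)\le0\qquad\text{for every $Y$ admissible on $E$.}
$$
If $\cK(O')=\cK(M)$, there are no obstructions. In general we remove them by adding small balls.

For $v\in\mathbb R^n$, let $U_v$ be the unique field on Euclidean space with $U_v\in L^N$ and $\nabla U_v\in L^2$ which equals $v$ on the unit ball and satisfies $\dv LU_v=0$ outside it. Existence and uniqueness follow from $\frac12\int|LU|^2\ge\int|\nabla U|^2$. By rotational invariance,
\begin{equation}\label{capacity}
\frac12\int_{\mathbb R^n}\la LU_v,LU_e\ra=c_n\la v,e\ra,\qquad c_n>0.
\end{equation}

\begin{claim}\label{balls}
Let $E$ be a skeleton and let $p_1,\dots,p_k\in O'\setminus E$ be distinct. For small $\rho$ consider the skeleton $E_\rho=E\cup\bigcup_i\overline B_\rho(p_i)$. Suppose that $\xi_\rho\to\xi$ in $\mathbb S$ along a sequence $\rho\to0$, and set
$$
D_\rho=W_{E_\rho,\xi_\rho}-W_{E,\xi_\rho},\qquad v_i=(\xi-W_{E,\xi})(p_i).
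$$
Then $\|D_\rho\|_{W^{1,2}}=O(\rho^{\frac{n-2}2})$. In normal coordinates at $p_i$, the fields $D_\rho(\rho\,\cdot)$ converge weakly to $U_{v_i}$ in $W^{1,2}_{loc}(\mathbb R^n)$.
\end{claim}
\begin{proof}
The fields $\xi_\rho-W_{E,\xi_\rho}$ are bounded in $C^1$ near the points $p_i$. Cut them off at scale $\rho$ and apply Claim \ref{exterior} on $E_\rho$ to obtain the bound. The rescaled fields are then bounded in $L^N$, and their gradients in $L^2$. They tend to $v_i$ on the unit ball. Near $p_i$ and outside $B_\rho(p_i)$ we have $|\dv LD_\rho|\le C|LD_\rho|$, and rescaling turns $C$ into $C\rho$. Every weak limit is therefore $U_{v_i}$.
\end{proof}

\begin{claim}\label{unobstructed}
Some skeleton has no obstruction.
\end{claim}
\begin{proof}
Suppose that every skeleton has one. We first show that for every skeleton $E$,
\begin{equation}\label{parallel}
\text{there is $\xi\in\mathbb S$ such that $\xi-W_{E,\xi}$ is parallel to $\nabla\tau$ at every point of $O'\setminus E$.}
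\end{equation}
Since $\mathbb S$ is compact, it suffices to achieve this at finitely many given points $p_i$. Apply Claim \ref{balls} with $\xi_\rho$ an obstruction for $E_\rho$. Fix $i$ and $e\in T_{p_i}M$ with $e(\tau)>0$. In normal coordinates put $Y_\rho(x)=\vartheta(x/\rho)e$, where $\vartheta$ is a compactly supported cutoff equal to $1$ near the closed unit ball. Let $Y'$ vanish near $\overline B_\rho(p_i)$ and be admissible on the rest of $E_\rho$. For small $\rho$, the field $Y_\rho+tY'$ is admissible on $E_\rho$ for every $t>0$. Letting $t\to0$, and using Claim \ref{balls} and \eqref{capacity}, we find
$$
0\ge\rho^{2-n}\Phi_{W_{E_\rho,\xi_\rho}}(Y_\rho)
=\frac{\rho^{2-n}}2\int_{M\setminus E_\rho}\la LD_\rho,LY_\rho\ra+O(\rho)
\longrightarrow\frac12\int_{\mathbb R^n}\la LU_{v_i},L(\vartheta e)\ra=c_n\la v_i,e\ra .
$$
As $e$ ranges over a half-space, $v_i$ is parallel to $\nabla\tau(p_i)$. This proves \eqref{parallel}.

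Now apply Claim \ref{balls} again, with $E=E_0$ and with $\xi_\rho$ given by \eqref{parallel} for $E_\rho$. In the limit, $v_i-U_{v_i}$ is everywhere parallel to $\nabla\tau(p_i)$, which we take as the direction of the last coordinate vector $e_n$. Since $U_{v_i}\in L^N$, it follows that $U_{v_i}=he_n$ for a function $h$. Outside the unit ball, the first $n-1$ components of $\dv LU_{v_i}=0$ read $\partial_l\partial_nh=0$ for $l<n$. Hence $\partial_nh$ is constant on the exterior part of each hyperplane orthogonal to $e_n$, this part being connected since $n\ge3$. As $\partial_nh\in L^2$, we get $\partial_nh=0$ almost everywhere. Thus $h=0$ and $v_i=0$.

By compactness of $\mathbb S$ once more, there is $\xi\in\mathbb S$ such that $W=W_{E_0,\xi}$ equals $\xi$ on all of $O'$. Then $LW=0$ on $O'\supset P$, so $|\dv LW|\le\delta|LW|$ on all of $M$. Testing with the component of $W$ orthogonal to $\cK(M)$ gives $\frac12\|LW\|_2^2\le\delta C_0\|LW\|_2^2$. Therefore $W\in\cK(M)$, which contradicts $\xi\in\mathbb S$.
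\end{proof}

\subsection{A weight without limit measures}

\begin{theorem}\label{weight}
There is a smooth function $\omega\ge0$, whose support contains $Z$ and has volume less than $\eps$, such that none of the weights $1+t\omega$, $1\le t\le2$, has a limit measure.
\end{theorem}
\begin{proof}
Let $E$ be a skeleton without obstruction, and let $\Gamma$ be given by Claim \ref{threads}. Choose smooth neighborhoods $\Omega_j$ as in part (a) of that claim, lying within distance $1/j$ of $E\cup\Gamma$. By (K2) and the Sobolev inequality there are constants $C_j\ge1$ with
\begin{equation}\label{Kornj}
\min_{\xi\in\cK(O')}\|X-\xi\|_{L^N(\Omega_j)}\le C_j\|LX\|_{L^2(\Omega_j)} .
\end{equation}
Set $\Lambda_j=(jC_j)^n$. Take cutoffs $\omega_j$ equal to $1$ on $\Omega_j$, whose supports $\Omega_j'$ lie within distance $2/j$ of $E\cup\Gamma$ and satisfy $\vol(\Omega_j'\setminus\Omega_j)\le\Lambda_j^{-n}$. We show that $\omega=\Lambda_j\omega_j$ works for large $j$.

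If not, then along a subsequence some weight $w_j=1+t_j\Lambda_j\omega_j$, with $t_j\in[1,2]$, has a limit measure $\mu_j$. Write $W_j=W_{\mu_j}$. The constants $C$ below do not depend on $j$.

\medskip
\textit{Step 1. Bounding the mass.} By Claim \ref{threads}, there are a field $Y$ and a neighborhood $\mathcal N$ of $E\cup\Gamma$ on which $Y(\tau)-|\tau||LY|$ has a positive lower bound. For large $j$, we have $w_j=1$ and $\mu_j\le C|LW_j|$ outside $\mathcal N$. Hence \eqref{test} gives
\begin{equation}\label{mass}
\mu_j(M)\le C\|LW_j\|_{L^2(M\setminus\mathcal N)}.
\end{equation}

\textit{Step 2. Removing the singular part.} Choose cutoffs $\chi$ and $\vartheta$ supported in the interior of $E$, with $\chi=1$ near $Z$ and $\vartheta=1$ near the support of $\chi$. Let $X_j=\vartheta W_{\chi\mu_j}$, where this potential is formed with the weight $1$. By \eqref{Green} and the smoothness of the Green kernel off the diagonal,
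$$
|LX_j|\le CI\mu_j,\qquad \dv LX_j=\kappa\chi\mu_j\,d\tau+r_j,\qquad\|r_j\|_\infty\le C\mu_j(M),
$$
with $r_j$ supported in $E$. Let $\widehat W_j$ be the component of $W_j-X_j/(1+t_j\Lambda_j)$ orthogonal to $\cK(M)$. Then
$$
w_jL\widehat W_j=w_jLW_j-LX_j,\qquad
F_j:=\dv(w_jL\widehat W_j)=\kappa(1-\chi)\mu_j\,d\tau-r_j .
$$
Each $F_j$ is bounded, so $\widehat W_j\in W^{1,2}$. By \eqref{mass}, we can rescale $\mu_j$ so that
$$
\int_Mw_j|L\widehat W_j|^2=1,\qquad\mu_j(M)\le C.
$$
Let $\zeta$ be a cutoff supported in $M\setminus Z$ and equal to $1$ on the support of $1-\chi$. The equality in the definition of a limit measure gives
$$
\|\zeta^n\mu_j\|_2\le C\|w_jL\widehat W_j\|_2+C\|\zeta^nI\mu_j\|_2 .
$$
Using Lemma \ref{Riesz} to absorb the last term, we get $\|\zeta^n\mu_j\|_2\le C\Lambda_j^{1/2}$. Consequently
\begin{equation}\label{Fj}
\|F_j\|_1\le C,\qquad\|F_j\|_2\le C\Lambda_j^{\frac12},\qquad
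\|F_j\|_{\frac{2n}{n+2}}\le C\Lambda_j^{\frac12-\frac1n},\qquad
\|F_j\|_{L^2(M\setminus\Omega_j')}\le C.
\end{equation}
The third bound interpolates the first two. The fourth holds because $|F_j|\le C|L\widehat W_j|$ off $\Omega_j'$.

\medskip
\textit{Step 3. A non-zero limit.} By \eqref{Korn}, a subsequence of $\widehat W_j$ converges, weakly in $W^{1,2}$ and strongly in $L^2$, to some $W\perp\cK(M)$. By \eqref{Kornj}, there are $\xi_j\in\cK(O')$ with $\|\widehat W_j-\xi_j\|_{L^N(\Omega_j)}\le C_j\Lambda_j^{-1/2}\to0$. The norm of $L^2(E)$ is a norm on $\cK(O')$. Hence $\xi_j$ converges to some $\xi$, and $W=\xi$ on $E$.

We split the identity $\frac12=-\int_M\la F_j,\widehat W_j\ra$ over $\Omega_j$, $\Omega_j'\setminus\Omega_j$ and $M\setminus\Omega_j'$. By \eqref{Fj} and H\"older's inequality,
$$
\frac12\le C\sup_{\Omega_j}|\xi_j|+CC_j\Lambda_j^{-\frac1n}
+C\Lambda_j^{\frac12}\vol(\Omega_j'\setminus\Omega_j)^{\frac1n}+C\|\widehat W_j\|_2 .
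$$
The two middle terms tend to $0$. If $W=0$, so do the other two. Therefore $W\ne0$.

\medskip
\textit{Step 4. The limit gives an obstruction.} On each compact subset of $M\setminus(E\cup\Gamma)$, the fields $\widehat W_j$ eventually solve \eqref{ext}, and so they converge there in $C^1$. Since $n\ge3$, the arcs $\Gamma$ have zero $W^{1,2}$-capacity. Thus $W$ solves \eqref{ext} on all of $M\setminus E$, that is, $W=W_{E,\xi}$. We have $\xi\notin\cK(M)$, since otherwise uniqueness would give $W\in\cK(M)$ and hence $W=0$.

Let $Y$ be admissible on $E\cup\Gamma$. For every sufficiently small open neighborhood $\mathcal N$ of this set, \eqref{test} gives $(\mu_j)_Y(M\setminus\mathcal N)\le0$. Letting $j\to\infty$ and then shrinking $\mathcal N$, we obtain $\Phi_W(Y)\le0$. Since $\Phi_W(Y)$ depends only on $Y|_E$, Claim \ref{threads}(b) extends this inequality to every $Y$ admissible on $E$. After subtracting an element of $\cK(M)$ and multiplying by a positive constant, $\xi$ becomes an obstruction for $E$. This is a contradiction.
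\end{proof}

\section{The Lichnerowicz equation}
In this section $\varphi>0$ solves \eqref{Lich} for an arbitrary continuous tensor $K$. We write
$$
u=\varphi^N,\qquad V=\int_Mu,\qquad q=\frac{2N}{2N+1},
$$
so that $V$ is the physical volume. The exponent $q$ is chosen so that H\"older's inequality gives
\begin{equation}\label{Holder}
\int\chi|h|^q\le\Big(\int\chi|h|^2\psi^{-N-1}\Big)^{\frac q2}\Big(\int\chi\psi^N\Big)^{1-\frac q2}
\end{equation}
for every tensor $h$ and all functions $\chi\ge0$ and $\psi>0$.

\begin{lemma}\label{basic}
Let $\chi$ and $\zeta$ be cutoffs, with $\zeta$ supported in $\{\tau\ne0\}$. With constants independent of $\varphi$ and $K$, we have
\begin{align}
\int\chi|K|^2\varphi^{-N-1}&\le\kappa\int\chi\tau^2\varphi^{N-1}+C\int\varphi,\label{L1}\\
a\int\zeta^{2n}\varphi^N|\nabla\varphi|^2+\kappa\int\zeta^{2n}\tau^2u^2&\le\int\zeta^{2n}|K|^2+C\|\zeta^nu\|_2^{2-\frac2n},\label{L2}\\
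\|\zeta^nu\|_2&\le C\big(1+\|\zeta^nK\|_2\big),\label{L3}\\
\int\min\{\varphi,1\}&\le C\min\varphi.\label{L4}
\end{align}
If $\cY_g<0$, then $\min\varphi\ge1/C$. If $\cY_g>0$, then $\max\varphi\le C\|K\|_\infty^{2/(N+2)}$.
\end{lemma}
\begin{proof}
Multiplying \eqref{Lich} by $\chi$ and integrating gives \eqref{L1}. For \eqref{L2} we multiply by $\zeta^{2n}\varphi^{N+1}$ and use
$$
\int\zeta^{2n}\varphi^{N+1}\Delta\varphi=(N+1)\int\zeta^{2n}\varphi^N|\nabla\varphi|^2+\frac1{N+2}\int\varphi^{N+2}\Delta(\zeta^{2n}),
$$
together with $\zeta^{2n-2}\varphi^{N+2}=(\zeta^nu)^{2-2/n}$. Young's inequality then gives \eqref{L3}.

Let $\Lambda=1+\max(|R|+\kappa\tau^2)$ and $v=\min\{\varphi,1\}$. By Kato's inequality, $a\Delta v+\Lambda v\ge0$. As in \cite{MaxwellNonCMC}, we use a positive lower bound $c$ for the Green function of $a\Delta+\Lambda$. It gives $\min v\ge c\Lambda\int v$, which proves \eqref{L4}.

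Finally, let $\psi>0$ be a first eigenfunction of $a\Delta+R$. Its eigenvalue $\lambda_1$ has the sign of $\cY_g$. At a minimum of $\varphi/\psi$ we have $\kappa\tau^2\varphi^{N-2}\ge-\lambda_1$, and at a maximum $\lambda_1\varphi^{N+2}\le|K|^2$. The last two statements follow.
\end{proof}

The next result is a version of the blow-up argument of \cite{DGH}. What matters for us is that, on $Z$, the tensor $K$ has to be close to $H_u$ only in $L^1$.

\begin{proposition}\label{volume}
Let $w_*$ be a weight without limit measures, and form $H_u$ with this weight. There is a constant $C$ such that every solution of \eqref{Lich} with $u\,d\tau\perp\cK(M)$ satisfies
$$
V\le C\big(1+\|K-H_u\|_1+\|K-H_u\|_{L^2(M\setminus Z)}\big).
$$
\end{proposition}
\begin{proof}
Otherwise there is a sequence $(\varphi_k,K_k)$ for which the bracket is $o(V_k)$. Along a subsequence, $u_k/V_k$ converges weakly to a probability measure $\mu$. Both $H_{u_k}/V_k$ and $K_k/V_k$ tend to $H_\mu$ in $L^1$, and $\dv H_\mu=\kappa\mu\,d\tau$.

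Combine \eqref{Holder}, \eqref{L1} and the inequality $\int\chi\varphi^{N-1}\le(\int\chi)^{1/N}(\int\chi u)^{1-1/N}$. Dividing by $V_k^q$, and noting that $\int\varphi_k=o(V_k^{1-1/N})$, we obtain
$$
\int\chi|H_\mu|^q\le\Big(\kappa\max_{\operatorname{supp}\chi}\tau^2\Big)^{\frac q2}\Big(\int\chi\Big)^{1-q}\Big(\int\chi\,d\mu\Big)^q .
$$
Let $\chi$ approximate the indicator functions of small balls. Lebesgue's differentiation theorem then gives $|H_\mu|\,dv\le\sqrt\kappa|\tau|\mu$.

Now let $\zeta$ be a cutoff supported in $M\setminus Z$. By \eqref{L3}, \eqref{Green} and Lemma \ref{Riesz},
$$
\|\zeta^nu_k\|_2\le o(V_k)+C\|\zeta^nIu_k\|_2\le\tfrac12\|\zeta^nu_k\|_2+CV_k .
$$
So $\zeta^nu_k/V_k$ is bounded in $L^2$, and $\zeta^nH_{u_k}/V_k$ is bounded in $L^N$. Since $N>2$, it follows that $\zeta^nK_k/V_k\to\zeta^nH_\mu$ in $L^2$. Then \eqref{L2} yields $\sqrt\kappa\|\zeta^n\tau\mu\|_2\le\|\zeta^nH_\mu\|_2$. The inequality of the previous paragraph is therefore an equality on $M\setminus Z$. Thus $\mu$ is a limit measure, a contradiction.
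\end{proof}

For Theorem \ref{thm2} we also need the solution operator of \eqref{Lich}. Recall that $\tau\not\equiv0$.

\begin{proposition}[see \cite{MaxwellRough,MaxwellNonCMC}]\label{solution map}
Assume that $\cY_g\ge0$, or that \eqref{Lich} has a positive solution for some $K$. Then it has a unique positive solution $\mathcal L(K)$ for every $K\in C^0\setminus\{0\}$, and $\mathcal L:C^0\setminus\{0\}\to W^{2,p}$ is of class $C^1$ for every $p>n$.
\end{proposition}

The differentiability comes from the implicit function theorem. In the metric $\varphi^{N-2}g$, the linearization of \eqref{Lich} in $\varphi$ becomes the invertible operator $a\Delta+(N-2)\kappa\tau^2+(N+2)|K|_g^2\varphi^{-2N}$.

\section{The proof of Theorems \ref{thm1} and \ref{thm2}}
Fix a weight $w_*=1+t\omega$ given by Theorem \ref{weight}. We add to it a function supported on thin layers. Its effect on $K$ will be negligible in $L^1$, so the volume stays bounded. Its effect in $L^2$ will be too large for the Lichnerowicz equation to allow. As in the theory of laminates \cite{Tartar}, the reason is that the part of $LW$ tangent to a thin layer cannot adjust to the weight there.

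For coordinates $x^1,\dots,x^n$ near the center of $B$, let $\Pi_i$ be the orthogonal projection of trace-free symmetric tensors onto those which annihilate $\nabla x^i$. Thus $\Pi_ih=0$ if and only if $h$ is a multiple of $g$ on $\ker dx^i$. Where the coordinates are orthonormal, $\Pi_1$, $\Pi_2$ and $\Pi_3$ have no common kernel. We can therefore fix an open coordinate cube $U\subset B$ on which
\begin{equation}\label{three}
|h|^2\le C\sum_{i=1}^3|\Pi_ih|^2\qquad\text{for all trace-free symmetric $h$.}
\end{equation}
Fix a cutoff $\chi\not\equiv0$ supported in $U$, and a cutoff $\zeta$ equal to $1$ on $U$ and supported in $\{\tau\ne0\}$. Choose $0\le\beta\in C_c^\infty(-\frac12,\frac12)$ with $\int\beta^2=1$. For $A\ge1$ and $j\in\mathbb N$ define
$$
\beta_j(s)=j\sum_{l\in\mathbb Z}\beta\big(j^3(s-l/j)\big),\qquad
b_j=\chi\sum_{i=1}^3\beta_j(x^i),\qquad
w_{A,j}=w_*+Ab_j .
$$
Then $\beta_j\le Cj$, the integral of $j\beta_j$ over any fixed bounded interval is bounded, and $\beta_j^2\,ds\rightharpoonup ds$. Since $w_{A,j}=1$ off the support of $\omega$, Theorem \ref{thm1} follows from the next statement by taking $\theta=w_{A,j}^{1/N}$.

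\begin{theorem}\label{layers}
There are constants $A_0$ and $C_1$ such that, for every $A\ge A_0$ and all $j$ large enough depending on $A$, the system \eqref{WE} with $w=w_{A,j}$ has the following properties.
\begin{itemize}
\item[(i)] For every TT-tensor $\sigma$, every solution satisfies $V\le C_1(1+\|\sigma\|_2)$.
\item[(ii)] There is no solution for the tensors $\sigma$ specified in Theorem \ref{thm1}.
\end{itemize}
\end{theorem}
\begin{proof}
Constants $C_A$ may depend on $A$, and constants $C$ do not. None depends on $j$ or on the solution. The fields $W_u$ and $H_u$ are always formed with the weight $w_*$.

\medskip
\textit{Step 1. The volume bound.} Let $(\varphi,W)$ be a solution. We may assume that $W\perp\cK(M)$. By \eqref{vector} we have $u\,d\tau\perp\cK(M)$, and hence
$$
\dv\big(wL(W-W_u)\big)=-\dv(Ab_jLW_u).
$$
Put $Q=\int jAb_j|LW_u|^2$ and
$$
D=K-\sigma-H_u=wL(W-W_u)+Ab_jLW_u .
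$$
Testing with $W-W_u$ and using $Ab_j\le w$, we get
\begin{equation}\label{energy}
\int w|L(W-W_u)|^2\le\frac Qj,\qquad\int\frac{|D|^2}w\le\frac{4Q}j .
\end{equation}
Now $w\le C_Aj$, $\int w\le C_A$, and $w=w_*$ off $Z$. Therefore
\begin{equation}\label{Dest}
\|D\|_2\le C_A\sqrt Q,\qquad\|D\|_1+\|D\|_{L^2(M\setminus Z)}\le C_A\sqrt{Q/j}.
\end{equation}
The measure $jb_j\,dv$ gives mass at most $Cr^{n-1}$ to every ball of radius $r$. By \eqref{Green} and Lemma \ref{Riesz}, for every $\eta>0$,
$$
\sqrt Q+\|\zeta^nIu\|_2\le\eta\|\zeta^nu\|_2+C(A,\eta)V .
$$
Insert $K=\sigma+H_u+D$ into \eqref{L3} and choose $\eta$ small. This yields
\begin{equation}\label{local}
\|\zeta^nu\|_2+\|\zeta^nIu\|_2+\|\zeta^nK\|_2+\sqrt Q\le C_A\big(1+\|\sigma\|_2+V\big).
\end{equation}
Proposition \ref{volume} and \eqref{Dest} now give
$$
V\le C\big(1+\|\sigma\|_2\big)+C_Aj^{-\frac12}\big(1+\|\sigma\|_2+V\big).
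$$
For $j$ large depending on $A$ this proves (i), with $C_1$ independent of $A$.

\medskip
\textit{Step 2. The layers force $H_u$ to be small.} Fix $A$. Suppose that for infinitely many $j$ there is a solution $(\varphi_j,W_j)$ whose TT-tensor satisfies $\|\sigma_j\|_2\le1/\eps$. We show that, along a subsequence,
\begin{equation}\label{Hsmall}
\lim_{j\to\infty}\int|\chi H_{u_j}|^q\le CA^{-q}.
\end{equation}
By Step 1, $V_j\le C$ for large $j$. Passing to a subsequence, $W_{u_j}$ converges in $W^{1,1}$ to some $W$. By \eqref{Green}, \eqref{local}, \eqref{energy} and \eqref{Korn}, we also have $W_j\rightharpoonup W$ in $W^{1,2}(U)$. Set $\psi_j=\max\{\varphi_j,1\}$. By \eqref{L2} and \eqref{local}, the functions $\psi_j^{(N+1)/2}$ are bounded in $W^{1,2}(U)$. We may assume that they converge weakly and almost everywhere, and we write the limit as $\psi^{(N+1)/2}$. Then $\psi\ge1$ and $\int_U\psi^N\le C$.

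Fix $i\le3$ and a smooth trace-free symmetric tensor $h$ with $\Pi_ih=h$. Write $\beta_j$ for $\beta_j(x^i)$. We have $A\chi\beta_j|LW_j|\le|K_j-\sigma_j|$, while \eqref{L1} gives $\int|K_j-\sigma_j|^2\psi_j^{-N-1}\le C$. Hence
\begin{equation}\label{CS}
A\Big|\int\beta_j^2\chi^2\la LW_j,h\ra\Big|\le C\Big(\int\beta_j^2\chi^2|h|^2\psi_j^{N+1}\Big)^{\frac12}.
\end{equation}
Since $h$ annihilates $\nabla\beta_j$, the integral on the left equals $-2\int\beta_j^2\la W_j,\dv(\chi^2h)\ra$.

The space $W^{1,2}(U)$ embeds compactly into the continuous functions of $x^i$ with values in $L^2$ of the remaining variables. As $\beta_j^2ds\rightharpoonup ds$, we can pass to the limit on both sides of \eqref{CS}:
$$
A\Big|\int\chi^2\la LW,h\ra\Big|\le C\Big(\int\chi^2|h|^2\psi^{N+1}\Big)^{\frac12}.
$$
The measure $\chi^2\psi^{N+1}dv$ is finite, so by density we may take $h=\psi^{-N-1}\Pi_iLW$. Summing over $i$ and using \eqref{three}, we get
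$$
\int\chi^2|LW|^2\psi^{-N-1}\le CA^{-2}.
$$
Since $H_{u_j}\to w_*LW$ in $L^1$, inequality \eqref{Holder} gives \eqref{Hsmall}.

\medskip
\textit{Step 3. The contradiction.} Suppose that no $A_0$ makes (ii) true. Then Step 2 applies along a sequence $A_k\to\infty$. Choosing $j_k$ large, we obtain solutions, with $\sigma_k$ as in Theorem \ref{thm1}, such that
$$
V_k\le C,\qquad\|K_k-\sigma_k-H_{u_k}\|_1\to0,\qquad\int|\chi H_{u_k}|^q\to0 .
$$
Along a subsequence, $H_{u_k}$ converges in $L^1$ to a tensor $H=w_*LW_\infty$ which vanishes on $\{\chi>0\}$. Therefore
$$
\kappa\int\chi|d\tau|^2u_k=-\frac12\int\la H_{u_k},L(\chi\nabla\tau)\ra\longrightarrow0 .
$$
Since $d\tau\ne0$ on $U$, we conclude that $\min\varphi_k\to0$. If $\cY_g<0$, this already contradicts Lemma \ref{basic}.

In general, \eqref{L4} shows that $\varphi_k\to0$ in measure. As $V_k\le C$, we get $\varphi_k\to0$ in $L^{N-1}$. By \eqref{L1} and \eqref{Holder}, $K_k\to0$ in measure. Thus $\sigma_k\to-H$ in measure, and also in $L^1$, because $\sigma_k$ is bounded in $L^2$. It follows that $\dv(w_*LW_\infty)=0$. Hence $W_\infty\in\cK(M)$ and $H=0$. This contradicts $\|\sigma_k\|_1\ge\eps$.
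\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Non-zero TT-tensors exist on $(M,g)$ by \cite{BEM}. Fix one, $\sigma_0$, and decrease $\eps$ until $\sigma_0$ satisfies \eqref{range}. Let $w$ be any weight given by Theorem \ref{layers}. Proposition \ref{solution map} applies under the hypotheses of either assertion.

\medskip
\textit{Step 1. The degree is zero.} In this proof $H$ is formed with the weight $w$. For $\sigma\ne0$ define
$$
T_\sigma:C^0\to C^0,\qquad T_\sigma(\varphi)=\mathcal L\big(\sigma+H_{|\varphi|^N}\big).
$$
The argument of $\mathcal L$ stays away from $0$, because its $L^2$ product with $\sigma/w$ equals $\int|\sigma|^2/w$. By elliptic regularity, $T_\sigma(\varphi)$ is jointly continuous and compact when $\sigma$ ranges over a segment avoiding $0$. The fixed points of $T_\sigma$ correspond to the solutions of \eqref{WE}.

Along such a segment, the volumes of all solutions are bounded by Theorem \ref{layers}(i). This bounds $m=\max\varphi$ as well (compare \cite{Gicquaud}). Indeed, \eqref{Lich} implies $\Delta(\varphi^{N+2})\le C(|K|^2+\varphi^{N+2})$, and \eqref{vector} implies $\|K\|_{2n}\le C(1+\|u\|_{2n/3})$. The Green function of $\Delta+1$ is positive and lies in $L^{n/(n-1)}$. Interpolating between $V$ and $m$, we obtain
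$$
m^{N+2}\le C\big(\|K\|_{2n}^2+\|\varphi^{N+2}\|_n\big)\le C\big(1+m^{N+2-\frac Nn}\big).
$$
The Leray--Schauder degree of $\mathrm{Id}-T_\sigma$ on large balls is therefore constant along the segment. Every $\sigma\ne0$ is joined by such a segment to $\sigma_0$ or to $-\sigma_0$, and for these there is no solution. So the degree is zero for every $\sigma\ne0$.

\medskip
\textit{Step 2. The first assertion.} Let $(\varphi_0,W_0)$ be the given solution and let $K_0=\sigma+LW_0$. For every weight $w$ there is a unique decomposition $K_0=\sigma^w+wLW^w$ with $\sigma^w$ a TT-tensor. The pair $(\varphi_0,W^w)$ solves \eqref{WE} for $\sigma^w$ and generates $(\widetilde g,\widetilde K)$. The linearization at this pair is
$$
(\psi,X)\longmapsto\Big(\mathcal P\psi-2\varphi_0^{-N-1}\la K_0,wLX\ra,\ \dv(wLX)-\kappa N\varphi_0^{N-1}\psi\,d\tau\Big),
$$
where $\mathcal P$, the linearization of \eqref{Lich} in $\varphi$, does not depend on $w$. This operator is Fredholm of index zero and affine in $w$.

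Call $w$ \textit{good} if the operator is invertible and $\sigma^w\ne0$. By hypothesis, the weight $1$ is good. If $w$ is good and $b\ge0$ is smooth, then $w+tb$ is good for all but countably many $t\ge0$. This follows from the analytic Fredholm theorem and the analyticity of $t\mapsto\sigma^{w+tb}$. We can thus choose $t\in[1,2]$ so that $w_*=1+t\omega$ is good, and then $A\ge A_0$ so that $w_{A,j}$ is good for every $j$.

Take $w=w_{A,j}$ with $j$ large. Then $\varphi_0$ is an isolated fixed point of $T_{\sigma^w}$ of index $\pm1$. Since the total degree is zero, there is another fixed point, and it gives a different physical metric.

\medskip
\textit{Step 3. The second assertion.} Let $\cY_g>0$ and $\sigma\ne0$. By Lemma \ref{basic},
$$
\|T_{s\sigma}(\varphi)\|_\infty\le C\big(s\|\sigma\|_\infty+\|\varphi\|_\infty^N\big)^{\frac2{N+2}},\qquad s>0 .
$$
Since $2N>N+2$, there is $r_0>0$ such that, for all small $s$, the map $T_{s\sigma}$ sends the closed ball of radius $r_0$ into its interior. The degree on that ball is $1$. By Step 1, there is one solution inside the ball and another, $\varphi_s$, outside it. The scaling $(\varphi,W)\mapsto(s^{-2/(N+2)}\varphi,s^{-1}W)$ turns solutions for $(\tau,s\sigma)$ into solutions for $(t\tau,\sigma)$, where $t=s^{(N-2)/(N+2)}$. This gives two solutions for all small $t>0$.

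Finally let $s\to0$. The bounds of Step 1 are uniform in $s\in(0,1]$, so a subsequence of the tensors $K_s$ associated with $\varphi_s$ converges in $C^0$ to some $K$. Since $\|\varphi_s\|_\infty\ge r_0$, Lemma \ref{basic} shows that $K\ne0$. Hence $\varphi_s\to\mathcal L(K)>0$, and the limit solves \eqref{WE} with $\sigma=0$.
\end{proof}

\end{document}
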